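\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{axiom}{\sc Axiom}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{cor}{\sc Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\oZ}{\mathsf{Z}}
\newcommand{\oO}{\mathsf{O}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\oJ}{\mathsf{J}}
\newcommand{\gL}{\mathsf{L}}
\newcommand{\gP}{\mathsf{P}}

\title{\bf Revealed Bayesian Persuasion\\ with Unknown Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can Bayesian persuasion be tested without knowing the preferences of the person being persuaded? Mensch (2025) characterizes the state-dependent choice data consistent with persuasion when the receiver's utility is known, and leaves open the case where it is not. I show that with known receiver utility, one linear program of polynomial size suffices. Without it, consistency is complete for the existential theory of the reals, already with two states and binary menus. Moreover, the possible identified sets are exactly the semialgebraic sets that are invariant under renormalizing utilities. When only the sender's utility is known, I determine the complexity of the test for every number of states and every menu size.
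\end{abstract}

\section{Introduction}

In the model of Kamenica and Gentzkow (2011), a sender designs the information on which a receiver acts. Mensch (2025) gives a revealed preference test of this model. An analyst sees the receiver's choice probabilities, state by state, in finitely many menus. He asks whether they could result from an optimizing sender who provides information only when it is strictly profitable. Mensch's main theorem answers with two axioms, No Improving Action Switches (NIAS) and No Balanced Prior/Outer Point Signals (NBPS).

That theorem has two limitations, both noted in his paper. NBPS is stated on the extreme points of the receiver's best-response regions, and there can be exponentially many of these. More importantly, the analyst must know the receiver's utility. Mensch (2025, Section 8.4) poses the case of a known sender and an unknown receiver as an open question.

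I first remove the extreme points. Given NIAS, the data are consistent if and only if the distribution of actions and states, summed over menus, cannot be reproduced by a sender who sometimes stays silent in a menu where he was seen to speak (Theorem \ref{known}). This can be checked in polynomial time, and it yields a measure of fit.

My main result drops the knowledge of the receiver's utility (Theorem \ref{main}). With $N$ states and at most $k$ actions per menu, the complexity of testing consistency is as follows.
\begin{center}
\begin{tabular}{l|ccc}
Known utility & $k=2$, $N=2$ & $k=2$, $N\geq3$ & $k\geq3$, $N\geq 2$\\ \hline
Receiver's & polynomial & polynomial & polynomial\\
Sender's only & polynomial & NP-complete & $\ER$-complete\\
Neither & $\ER$-complete & $\ER$-complete & $\ER$-complete
\end{tabular}
\end{center}
An $\ER$-complete problem is computationally equivalent to deciding whether a system of polynomial equations has a real solution. So the open question has a linear answer with two states and binary menus. In the other cases, unless $\mathrm{NP}=\mathrm{coNP}$, there is no axiomatization whose violations have short proofs.

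There is also an obstacle that needs no assumption from complexity theory. With a known receiver, the identified set of sender utilities is convex. With an unknown receiver, finite data can reveal \emph{any} condition on preferences that is expressible by rational polynomial inequalities, and reveal nothing more about the actions concerned (Theorem \ref{univ}).

I complement these results with explicit tests for an unknown receiver in three cases (Propositions \ref{one}--\ref{binary}). Finally, I take up a second question of Mensch (2025), in which the state is not observed. With a known receiver, that test is polynomial for a sender with state-independent utility and NP-complete in general (Theorem \ref{marg}).

\section{Related Literature}

The model and the notion of consistency are those of Mensch (2025). NIAS is due to Caplin and Martin (2015), and Caplin and Dean (2015) and Denti (2022) use the same kind of data to test rational inattention. Jakobsen (2024) identifies both players' preferences from the receiver's behavior on a rich, infinite domain of menus, whereas the data here are finite. Rehbeck (2023) and Doval et al.\ (2024) ask whether a marginal distribution of actions can arise from some information, without requiring that a sender chose it optimally.

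Theorem \ref{known} applies standard tools: the formulation of persuasion by obedience constraints (Bergemann and Morris, 2016; Dughmi and Xu, 2016) and the duality approach to inverse linear programming (Ahuja and Orlin, 2001). Buchheim and Duer (2025) study the complexity of general inverse linear programs with partly specified solutions.

Hard revealed preference problems are known in other settings. Examples are the collective household model (Talla Nobibon et al., 2016) and Euclidean preferences, whose recognition is $\ER$-complete (Peters, 2017). Brown and Matzkin (1996) use quantifier elimination to obtain testable restrictions. Theorem \ref{univ} is in the tradition of the universality theorems of Mn\"ev (1988) for point configurations and Datta (2003) for Nash equilibria. From that tradition I borrow the von Staudt idea of simulating arithmetic by incidences, and the confinement of variables to a small range (Abrahamsen et al., 2018). What is new is the construction of this arithmetic from persuasion data.

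\section{Preliminaries}

The states are $\Omega=\{1,\dots,N\}$ with $N\geq2$, and the prior $p_0$ has full support. Each action $a$ in a finite set $X$ gives the sender a payoff vector $u_a\in\R^\Omega$ and the receiver a payoff vector $v_a\in\R^\Omega$. I identify a vector $f$ with the affine function $p\mapsto f\cdot p$ of beliefs, and a number with a constant vector.

A \emph{dataset} is a collection $\mathcal A$ of distinct menus $A\subset X$, with choice probabilities $\sigma_A(a|\omega)$. The observed \emph{outcome} $x_A$ is given by $x_{A,a}(\omega)=\sigma_A(a|\omega)p_0(\omega)$. If $x_{A,a}\neq0$, then $a$ is \emph{chosen}, and its \emph{revealed posterior} $p_{A,a}$ is the belief proportional to $x_{A,a}$. A menu is \emph{informative} if $\sigma_A$ depends on the state.

An outcome $y=(y_a)_{a\in A}$, with $y_a\geq0$ and $\sum_a y_a=p_0$, is \emph{obedient} if $(v_a-v_b)\cdot y_a\geq0$ for all $a,b\in A$. It pays the sender $u\cdot y=\sum_a u_a\cdot y_a$. Let $V_A$ be the largest such payoff. An action is a \emph{default} if it is optimal for the receiver at $p_0$. The sender's payoff from silence, $S_A$, is the largest $u_a\cdot p_0$ among defaults. Thus $V_A\geq S_A$.

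\begin{defn}
The pair $(u,v)$ \emph{rationalizes} the dataset if every $x_A$ is obedient, $u\cdot x_A=V_A$ for every $A$, and $u\cdot x_A>S_A$ for every informative $A$. The dataset is \emph{consistent} if it is rationalized by some pair that agrees with what the analyst knows.
\end{defn}

This is Mensch's nontrivial Bayesian persuasion.\footnote{I allow the receiver to randomize among defaults in an uninformative menu. None of the hardness or universality constructions uses this.} By linear programming duality, an obedient $x_A$ attains $V_A$ if and only if there are $\lambda_A\in\R^\Omega$ and $\mu_{A,a,b}\geq0$ with
\begin{equation}\label{dual}
u_a+\sum_{b\in A}\mu_{A,a,b}(v_a-v_b)\leq\lambda_A\quad\forall a\in A,\qquad \lambda_A\cdot p_0=u\cdot x_A .
\end{equation}
In that case $u_a\cdot p\leq\lambda_A\cdot p$ whenever $a$ is optimal for the receiver at $p$, with equality at the revealed posterior of each chosen action.

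In computational statements all inputs are rational. The class $\ER$ consists of the problems that reduce in polynomial time to the truth of an existential sentence over the real field. It contains NP (see Matou\v sek, 2014). A set is \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities, here always with rational coefficients.

\section{Illustrative Example}

The following example shows what changes when $v$ is unknown.

\medskip\noindent\textbf{Example 1:} There are two equally likely states and one menu $\{a,z,c\}$. The sender is known to get $1$ from $a$ and $0$ otherwise. The receiver always chooses $z$. Consider receiver utilities
\[
v_a=(0,0),\qquad v_z=(-\beta,\alpha),\qquad v_c=(\delta,-\gamma),
\]
with $\alpha>\beta>0$ and $\gamma>\delta>0$. Then $z$ is the default, and silence is optimal exactly when no belief makes $a$ a best response. Action $z$ beats $a$ when the odds of state 1 are below $\alpha/\beta$, and $c$ beats $a$ when they are above $\gamma/\delta$. So the observation says that
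\[
\alpha\delta>\beta\gamma .
\]
This condition is not convex. It holds for $(\alpha,\beta,\gamma,\delta)=(30,10,2,1)$ and $(9,1,80,10)$, and fails for their average.

\medskip
Thus a sender's silence compares products of payoffs. His speech gives linear equations, since he pushes the receiver to indifference. Together, these can simulate arbitrary polynomial systems.

There is a further difficulty when $u$ is unknown too. A sender may stop pushing because the receiver is indifferent, or because he is indifferent himself. The proof uses additional menus to force either explanation at will, without restricting any other payoff of the original actions.

\section{Rationalization of Bayesian Persuasion}

\subsection{Axiomatization with a known receiver}

\begin{axiom}[NIAS]
Every $x_A$ is obedient.
\end{axiom}

Now imagine another policy for the sender. In menu $A$, with probability $\varepsilon_{A,a}$ he stays silent and the receiver takes the default $a$. Otherwise he makes obedient recommendations $y_{A,a}$. Formally, a \emph{replication} consists of vectors $y_{A,a}\geq0$ and numbers $\varepsilon_{A,a}\geq0$, where $\varepsilon_{A,a}=0$ unless $A$ is informative and $a$ is a default, such that
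\begin{align}
(v_a-v_b)\cdot y_{A,a}&\geq0 &&\forall A,\ \forall a,b\in A,\label{r1}\\
\textstyle\sum_{a\in A}(y_{A,a}+\varepsilon_{A,a}p_0)&=p_0&&\forall A,\label{r2}\\
\textstyle\sum_{A\ni a}(y_{A,a}+\varepsilon_{A,a}p_0)&=\textstyle\sum_{A\ni a}x_{A,a}&&\forall a\in X.\label{r3}
\end{align}

\begin{axiom}[No Silent Replication (NSR)]
Every replication has $\varepsilon=0$.
\end{axiom}

\begin{theorem}\label{known}
If $v$ is known, a dataset is consistent if and only if it satisfies NIAS and NSR. Under NIAS,
\begin{equation}\label{fit}
\max_{\text{replications}}\ \sum_{A,a}\varepsilon_{A,a}
=\min_u\sum_A\Big[\max\{V_A,\,S_A+\iota_A\}-u\cdot x_A\Big],
\end{equation}
where $\iota_A=1$ if $A$ is informative and $\iota_A=0$ otherwise. Consistency can be decided, and a rationalizing $u$ found if one exists, in time polynomial in the size of the data.
\end{theorem}

The program on the left has at most $(N+1)\sum_A|A|$ variables. For comparison, a receiver who simply wants to guess the state generates $2^N-1$ of the outer points used by NBPS. The right side interprets the value as a measure of fit. It is the least total regret of a sender who earns a unit bonus for silence in the informative menus.

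\subsection{Main Theorem}

With $v$ unknown, (\ref{dual}) still gives an exact test, but a nonlinear one. The next theorem says when one can do better.

\begin{theorem}\label{main}
Fix $N\geq2$, a rational prior, and a bound $k\geq2$ on the size of menus.
\begin{enumerate}[(i)]
\item If neither utility is known, deciding consistency is $\ER$-complete.
\item If only $u$ is known and $k\geq3$, it is $\ER$-complete, even when every $u_a$ is a constant in $\{0,1,2\}$.
\item If only $u$ is known and $k=2$, it is NP-complete for $N\geq3$ and polynomial for $N=2$.
\end{enumerate}
\end{theorem}

A familiar feature of revealed preference axioms is that a violation, such as a cycle or a silent replication, can be written down and checked in polynomial time. An axiomatization with this feature in any of the hard cases would put an NP-hard problem in coNP, and so would imply $\mathrm{NP}=\mathrm{coNP}$.

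The difficulty in part (i) comes from the links between menus. For a single menu there is a closed-form answer, which removes the knowledge of $v$ from Mensch (2025, Proposition 3).

\begin{proposition}\label{one}
Suppose neither utility is known and there is one menu $A$, which is informative. The dataset is consistent if and only if
\begin{enumerate}[(a)]
\item no chosen action has revealed posterior $p_0$, and
\item if $|A|=2$, then $\sigma_A(a|\omega)=0$ for some $a$ and $\omega$.
\end{enumerate}
\end{proposition}

\subsection{Partial identification}

Let $Y$ be a finite nonempty set of actions of interest. For a dataset with $X\supset Y$, the \emph{identified set on $Y$} consists of the restrictions to $Y$ of the unknown utilities that rationalize it. A set of utilities is \emph{invariant} if it is closed under the renormalizations $(f_a)_a\mapsto(\alpha f_a+\beta)_a$, with $\alpha>0$ and $\beta\in\R^\Omega$, applied separately to each player.

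\begin{theorem}\label{univ}
Fix $N\geq2$, a rational prior, and $Y$.
\begin{enumerate}[(i)]
\item A set of pairs $(u,v)$ on $Y$ is the identified set of some rational dataset if and only if it is invariant and semialgebraic. Binary menus suffice.
\item Fix a rational $u$ on $Y$. A set of receiver utilities on $Y$ is the identified set of some rational dataset, with a known rational extension of $u$, if and only if it is invariant and semialgebraic. Menus of at most four actions suffice.
\end{enumerate}
\end{theorem}

In particular, identified sets can be disconnected. Rational data can also force a ratio of payoff differences to equal any given real algebraic number. Hence a consistent dataset may have no rationalization in rational numbers, which cannot happen if the rationalizing utilities are described by rational linear inequalities. The restrictions on choice probabilities are equally arbitrary.

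\begin{cor}\label{slice}
Let $N=2$, fix a rational prior, and let $Q\subset(0,1)^m$ be semialgebraic. There is a family of datasets with binary menus, in which $m$ choice probabilities $t_1,\dots,t_m$ and their complements vary and all others are fixed, that is consistent with neither utility known exactly when $(t_1,\dots,t_m)\in Q$.
\end{cor}

\section{Transparent Motives}

The sender has \emph{transparent motives} if every $u_a$ is constant. With $v$ known, Theorem \ref{known} holds for such senders once (\ref{r3}) is summed over states. With $u$ known instead, there are two cases with linear tests.

\begin{proposition}\label{onetrans}
Suppose $u$ is known and transparent, $v$ is unknown, and there is one menu $A$. Suppose also that $u\cdot x_A\neq u_a$ for every chosen $a$. The dataset is consistent if and only if some $\lambda\in\R^\Omega$ satisfies
\[
\lambda\cdot p_{A,a}=u_a\ \text{ for every chosen }a,\qquad \lambda(\omega)\geq\min_{b\in A}u_b\ \text{ for every }\omega .
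\]
\end{proposition}

\begin{proposition}\label{binary}
If $u$ is known and transparent, $v$ is unknown, and menus are binary, then consistency is equivalent to a linear system of polynomial size, for any number of states.
\end{proposition}

By Theorem \ref{main}(ii), the test becomes hard once there are many menus with three actions. It remains so when the analyst knows only that motives are transparent.

\begin{proposition}\label{transhard}
With two states and menus of at most three actions, it is $\ER$-complete to decide whether some transparent $u$ and some $v$ rationalize a dataset.
\end{proposition}

\section{Unobserved States}

A \emph{marginal dataset} records the prior and the unconditional choice probabilities in each menu. It is consistent if some consistent dataset has these marginals. Mensch (2025, Section 9) asks how to test, with such data, the way in which information was generated.

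\begin{theorem}\label{marg}
Deciding the consistency of a marginal dataset is
\begin{enumerate}[(i)]
\item polynomial if $v$ is known and $u$ is unknown but transparent;
\item NP-complete if $v$ is known and $u$ is unrestricted;
\item $\ER$-complete if only $u$ is known.
\end{enumerate}
Both hardness results hold with two states and menus of at most three actions.
\end{theorem}

The test in (i) is explicit. In each menu, pick any obedient outcome with the observed marginal, taking the uninformative one if it is obedient. Then check the transparent version of NSR.

\section{Conclusion}

Knowledge of the receiver's utility is what makes Bayesian persuasion a linear hypothesis. Without it, no general test is substantially easier than solving the polynomial system (\ref{dual}), and knowledge of the sender's utility helps only in special designs.

The constructions use exact choice probabilities and many auxiliary actions, so they do not settle the complexity of approximate tests. I also leave open the case of a single menu with a known, state-dependent sender utility.

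\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abrahamsen, M., A. Adamaszek, and T. Miltzow (2018). The art gallery problem is $\ER$-complete. \emph{Proc.\ STOC}.

Ahuja, R., and J. Orlin (2001). Inverse optimization. \emph{Operations Research} 49.

Bergemann, D., and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11.

Brown, D., and R. Matzkin (1996). Testable restrictions on the equilibrium manifold. \emph{Econometrica} 64.

Buchheim, C., and L. Duer (2025). On the feasibility of generalized inverse linear programs. arXiv:2511.04549.

Caplin, A., and M. Dean (2015). Revealed preference, rational inattention, and costly information acquisition. \emph{American Economic Review} 105.

Caplin, A., and D. Martin (2015). A testable theory of imperfect perception. \emph{Economic Journal} 125.

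Datta, R. (2003). Universality of Nash equilibria. \emph{Mathematics of Operations Research} 28.

Denti, T. (2022). Posterior separable cost of information. \emph{American Economic Review} 112.

Doval, L., R. Eilat, T. Liu, and Y. Zhou (2024). Revealed information. arXiv:2411.13293.

Dughmi, S., and H. Xu (2016). Algorithmic Bayesian persuasion. \emph{Proc.\ STOC}.

Jakobsen, A. (2024). Revealed persuasion. Working paper.

Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.

Matou\v sek, J. (2014). Intersection graphs of segments and $\ER$. arXiv:1406.2636.

Mensch, J. (2025). Revealed Bayesian persuasion. arXiv:2504.01829.

Mn\"ev, N. (1988). The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. \emph{Lecture Notes in Mathematics} 1346.

Peters, D. (2017). Recognising multidimensional Euclidean preferences. \emph{Proc.\ AAAI}.

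Rehbeck, J. (2023). Revealed Bayesian expected utility with limited data. \emph{Journal of Economic Behavior and Organization} 207.

Schaefer, T. (1978). The complexity of satisfiability problems. \emph{Proc.\ STOC}.

Shor, P. (1991). Stretchability of pseudolines is NP-hard. In \emph{Applied Geometry and Discrete Mathematics}, AMS.

Talla Nobibon, F., et al.\ (2016). Revealed preference tests of collectively rational consumption behavior: formulations and algorithms. \emph{Operations Research} 64.
\par\endgroup

\appendix
\section*{Appendix: Proofs}

\section{Proofs from Section 5}

\subsection{Proof of Theorem \ref{known}}

NIAS is necessary by definition, so assume it. Then $(y,\varepsilon)=(x,0)$ is a replication, and the program in (\ref{fit}) is feasible and bounded. Attach a multiplier $u_a\in\R^\Omega$ to (\ref{r3}). By linear programming duality, the value is the minimum over $u$ of
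\[
\sum_A\Big[\max\sum_{a\in A}\big(\varepsilon_{A,a}+u_a\cdot(y_{A,a}+\varepsilon_{A,a}p_0)\big)-u\cdot x_A\Big],
\]
where each maximum is subject to the remaining constraints for menu $A$. If $\sum_a\varepsilon_{A,a}=\eta$, then $\eta\leq1$ and $y_A$ is $1-\eta$ times an obedient outcome. So the maximum is $V_A$ in an uninformative menu and $\max\{V_A,S_A+1\}$ in an informative one. This proves (\ref{fit}).

Each bracket in (\ref{fit}) is nonnegative. All of them vanish exactly when every $x_A$ is optimal and $u\cdot x_A\geq S_A+1$ in the informative menus. Since $u$ can be scaled up, such a $u$ exists if and only if the dataset is consistent. The program has polynomial size, and an optimal dual solution supplies $u$. If (\ref{r3}) is summed over states, the multipliers are constants, which gives the transparent version. $\square$

\subsection{Binary menus}

In a menu $\{a,b\}$, write $s(\omega)=\sigma(a|\omega)$, $x(\omega)=s(\omega)p_0(\omega)$, $\bar x=p_0-x$, $d=v_a-v_b$ and $w=u_a-u_b$. Let
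\[
K=\{n\in\R^\Omega:\ n(\omega)\geq0\text{ if }s(\omega)>0,\quad n(\omega)\leq0\text{ if }s(\omega)<1\}.
\]

\begin{lemma}\label{bin}
The observation is rationalized if and only if:
\begin{enumerate}
\item[\rm(B1)] $d\cdot x\geq0\geq d\cdot\bar x$;
\item[\rm(B2)] for some $\mu\geq0$, $w+\mu d\in K$ and $\mu(d\cdot x)(d\cdot\bar x)=0$;
\item[\rm(B3)] if it is informative, then $d\cdot p_0\leq0$ implies $w\cdot x>0$, and $d\cdot p_0\geq0$ implies $w\cdot\bar x<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sender maximizes $w\cdot x'$ subject to $0\leq x'\leq p_0$ and $d\cdot x'\geq\max\{0,d\cdot p_0\}$. Feasibility of $x$ is (B1), and the last constraint then binds exactly when $(d\cdot x)(d\cdot\bar x)=0$. Since $K$ is the normal cone of the box at $x$, (B2) is the Kuhn--Tucker condition. The sender's gains over always $b$ and always $a$ are $w\cdot x$ and $-w\cdot\bar x$, which gives (B3).
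\end{proof}

I use four kinds of observation on $\{a,b\}$. Here $t\in(0,1)$ and $j\neq1$, and $\oT_\omega$ means $\oT_{\omega,1/2}$.
\begin{center}
\begin{tabular}{ll}
$\oZ(a,b)$: & $s=0$ in every state;\\
$\oO_\omega(a,b)$: & $s(\omega)=1$, and $s=0$ elsewhere;\\
$\oT_{\omega,t}(a,b)$: & $s(\omega)=t$, and $s=1$ elsewhere;\\
$\oJ_{j,t}(a,b)$: & $s(1)=1$, $s(j)=t$, and $s=0$ elsewhere.
\end{tabular}
\end{center}
Say that an observation \emph{holds} if $(u,v)$ rationalizes it.

\begin{lemma}\label{obs}\leavevmode
\begin{enumerate}[(a)]
\item $\oZ$ holds if and only if $d\cdot p_0\leq0$ and $w+\mu d\leq0$ for some $\mu\geq0$.
\item If $\oO_\omega$ holds and $d\cdot p_0\leq0$, then $w(\omega)>0$. It holds if {\rm(B1)} is satisfied, $w(\omega)>0$, and $w<0$ elsewhere.
\item If $\oT_{\omega,t}$ holds, then $w(\omega)\geq0$, $d\cdot p_0<0$, $w\cdot x>0$, and $w(\omega)(d\cdot x)=0$. It holds if $d\cdot p_0<0\leq d\cdot x$, $w(\omega)=0$, and $w>0$ elsewhere.
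\item If $\oJ_{j,t}$ holds, $w(j)>0$ and $d\cdot p_0<0$, then $d\cdot x=0$.
\item Let $w$ be positive in every state. If $\oJ_{j,t}$ holds, then $d\cdot p_0<0=d\cdot x$. It holds if $d\cdot x=0$, $d(j)<0$, and $d(\omega)/w(\omega)\leq d(j)/w(j)$ for all $\omega\neq1,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a), part (b) and the second claim of (c) are read off Lemma \ref{bin}, with $\mu=0$ for the sufficient conditions in (b) and (c).

In (d), $w\notin K$, so $\mu>0$. Also $d\cdot\bar x=d\cdot p_0-d\cdot x<0$. Hence $d\cdot x=0$ by (B2).

In (c), $\bar x$ is concentrated on $\omega$. So $d(\omega)\leq0$, and (B2) gives $w(\omega)=-\mu d(\omega)\geq0$. Then (B3) gives $d\cdot p_0<0$ and $w\cdot x>0$. If $w(\omega)>0$, the argument for (d) gives $d\cdot x=0$.

In (e), $w\cdot\bar x>0$, so (B3) gives $d\cdot p_0<0$ and (d) applies. For the converse, the hypotheses give $d(1)>0$ and $d\cdot\bar x<0$, and (B2) holds with $\mu=-w(j)/d(j)$.
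\end{proof}

\subsection{Definable relations}

A relation among the unknown payoffs of some actions is \emph{definable} if it is the identified set, on those actions, of a rational dataset in which every menu contains an additional, \emph{auxiliary} action. I call this dataset a \emph{gadget}. If one utility is known, the gadget specifies its values on the auxiliary actions. Note that a gadget must leave free every unknown payoff of the original actions that the relation does not mention.

Definable relations are closed under conjunction, by using disjoint sets of auxiliary actions; no menu is then repeated. They are closed under existential quantification, by declaring an action auxiliary.

Adding one vector to all of a player's payoffs changes nothing. So I fix a reference action $o$, which all gadgets may share, and normalize its unknown payoffs to zero. A \emph{$v$-variable} is the payoff $v_c(1)$ of a new action $c$, and a \emph{$u$-variable} is defined likewise.

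\begin{lemma}\label{linear}
Let $f$ be $u$ or $v$. Suppose that for each $j\neq1$ there are three pairwise non-proportional rational linear functionals $\xi$ of the payoffs in states $1$ and $j$ for which $\xi(f_a)=\xi(f_b)$ is definable. Then every homogeneous rational linear equation in the payoffs $f_a(\omega)$ is definable, using polynomially many of these gadgets.
\end{lemma}

\begin{proof}
Fix $j$, and rescale the three functionals so that they are $\xi$, $\xi'$ and $\xi+\xi'$. The equation $\xi(f_a)+\xi'(f_b)=\xi(f_n)$ holds if and only if there are $f_c$ and $f_g$ with
\begin{gather*}
\xi(f_c)=\xi(f_a),\quad \xi'(f_c)=\xi'(f_b),\quad \xi(f_g)=\xi(f_n),\quad \xi'(f_g)=\xi'(f_o),\\
(\xi+\xi')(f_c)=(\xi+\xi')(f_g).
\end{gather*}
With $a=o$, this equates a $\xi'$-value with a $\xi$-value. Hence any two such values can be added. Repeated doubling and addition give every integer linear equation in the payoffs in states $1$ and $j$, at a cost polynomial in its bit length. In particular, any state-$j$ payoff can be copied to the state-$1$ payoff of a new action. Doing so for each $j$ gives all linear equations.
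\end{proof}

Call $(\alpha,\beta,\gamma,\delta)$ \emph{admissible} if its entries are positive and the ratios $\rho=\alpha/\beta$ and $\rho'=\gamma/\delta$ lie in $(1/2,2)$. This is a conjunction of strict linear inequalities. Let $R_=$ be the relation ``admissible and $\rho=\rho'$'' on $v$-variables, and let $R_>$ be ``admissible and $\rho>\rho'$.''

\begin{lemma}\label{arith}
Suppose that linear equations in $v$ and positivity of a $v$-variable are definable.
\begin{enumerate}[(a)]
\item If $R_=$ is definable, so is ``$e>0$ and $\Phi(r_1/e,\dots,r_m/e)$'' for every existential formula $\Phi$ with rational coefficients. The gadget can be built in polynomial time.
\item If $R_>$ is definable, so is $r_1r_2>r_3r_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the quadruple $(M+r_1,\,M,\,M+r_1+r_2+\theta,\,M+r_2)$. When it is admissible,
\[
\rho-\rho'=\frac{r_1r_2-M\theta}{M(M+r_2)}
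\]
has the sign of $r_1r_2-M\theta$. For fixed $r_1$, $r_2$ and $M\theta$, it is admissible for all large $M$. Use this quadruple and the one for $(r_3,r_4)$, with common variables $M$ and $\theta$ that are existentially quantified. With $R_=$, requiring $r_1r_2=M\theta=r_3r_4$ defines $r_1r_2=r_3r_4$. With $R_>$, requiring $r_1r_2>M\theta>r_3r_4$ defines $r_1r_2>r_3r_4$.

For (a), let a variable $r$ represent the real number $r/e$. The equations $y=1$, $y+y'=y''$ and $yy'=y''$ become $r=e$, $r+r'=r''$ and $rr'=r''e$, and so are definable. Every existential formula can be rewritten in polynomial time as an existentially quantified conjunction of such equations (see Matou\v sek, 2014, Section 3).
\end{proof}

\subsection{Proof of Theorems \ref{main}(i) and \ref{univ}(i)}\label{neither}

A pair $(u,v)$ rationalizes the data if and only if NIAS holds, (\ref{dual}) is solvable in each menu, and for each informative $A$ and each $a\in A$, either $u_a\cdot p_0<u\cdot x_A$ or $v_a\cdot p_0<v_b\cdot p_0$ for some $b\in A$. This is an existential formula of polynomial size. So every consistency problem in the paper lies in $\ER$; for marginal data, quantify over $x$ as well. By the Tarski--Seidenberg theorem, identified sets are semialgebraic, and they are clearly invariant. This proves necessity in both parts of Theorem \ref{univ}.

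For the construction, let $h_\omega$ be the constant $p_0(\omega)$ minus the indicator of $\omega$. Then $h_\omega\cdot p_0=0$. In the observation $\oT_\omega$ we have $h_\omega\cdot x>0$, and in $\oO_\omega$ we have $h_\omega\cdot x<0<h_\omega\cdot\bar x$.

\medskip\noindent\emph{Step 1: comparisons at the prior.} Let $\gL(a,b)$ consist of $\oZ(a,g)$ and $\oZ(g,b)$, with $g$ auxiliary. Let $(d_1,w_1)$ and $(d_2,w_2)$ be the payoff differences in these two menus, so that their sums are $d=v_a-v_b$ and $w=u_a-u_b$. By Lemma \ref{obs}(a), the gadget implies $d\cdot p_0\leq0$. If $d\cdot p_0=0$, then both $d_i\cdot p_0$ vanish, and it also implies $w\cdot p_0\leq0$.

The gadget can be satisfied whenever $d\cdot p_0<0$, whatever $w$ is. Put $\kappa=-\frac32d\cdot p_0>0$ and choose $v_g$ so that $d_1=-\kappa-d$ and $d_2=2d+\kappa$. Then $d_i\cdot p_0=\frac12d\cdot p_0<0$ and $2d_1+d_2=-\kappa$. Choose $u_g$ so that $w_1=-2\mu d_1$. Then $w_2+\mu d_2=w-\mu\kappa\leq0$ for large $\mu$.

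It can also be satisfied when $d=0$ and $w\cdot p_0=0$, by taking $u_g=u_b$ and $d_1=-w$.

\medskip\noindent\emph{Step 2: a strict sender preference.} Let $\gP_\omega(c,a)$ consist of $\oO_\omega(c,g)$, $\gL(c,g)$ and $\oT_\omega(g,a)$, with $g$ auxiliary. It defines
\[
u_c(\omega)>u_a(\omega)\quad\text{and}\quad v_c\cdot p_0<v_a\cdot p_0 .
\]
Indeed, Step 1 and Lemma \ref{obs}(b),(c) give $v_c\cdot p_0\leq v_g\cdot p_0<v_a\cdot p_0$ and $u_c(\omega)>u_g(\omega)\geq u_a(\omega)$. Conversely, take $v_g=m+Mh_\omega$ with $v_c\cdot p_0<m<v_a\cdot p_0$. Let $u_g(\omega)=u_a(\omega)$, and $u_g=M$ in the other states. For large $M$, the sufficient conditions of Step 1 and Lemma \ref{obs}(b),(c) are met.

\medskip\noindent\emph{Step 3: linear relations in $v$.} Fix $j\neq1$ and $t\in\{\frac15,\frac14,\frac13\}$, and let $x$ be the vector associated with $\oJ_{j,t}$. With $c$ auxiliary, impose
\[
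\oJ_{j,t}(c,a),\quad \oJ_{j,t}(c,b),\quad \gP_j(c,a),\quad \gP_j(c,b).
\]
By Step 2 and Lemma \ref{obs}(d), $v_a\cdot x=v_c\cdot x=v_b\cdot x$.

Conversely, suppose $v_a\cdot x=v_b\cdot x$. Let $u_c$ be a constant above all entries of $u_a$ and $u_b$. Put $v_c(j)=-M$ and $v_c(\omega)=-M^2$ for $\omega\neq1,j$, and choose $v_c(1)$ so that $v_c\cdot x=v_a\cdot x$. For large $M$, Lemma \ref{obs}(e) shows that both $\oJ$ observations hold and that $c$ is worse for the receiver than $a$ and $b$ at the prior. So both $\gP$ gadgets can be satisfied.

Thus $v_a\cdot x=v_b\cdot x$ is definable, and Lemma \ref{linear} gives all linear equations in $v$. With $c$ auxiliary, $\oT_1(c,o)$ forces $(v_o-v_c)\cdot p_0>0$ and allows any positive value. Hence strict linear inequalities in $v$ are definable too.

\medskip\noindent\emph{Step 4: linear relations in $u$.} With $c$ auxiliary, impose $\oT_\omega(c,a)$ and $\oT_\omega(c,b)$. Use Step 3 to require $d\cdot x>0$ in both menus. By Lemma \ref{obs}(c), $u_a(\omega)=u_c(\omega)=u_b(\omega)$. Conversely, given $u_a(\omega)=u_b(\omega)$, take $v_c=m+Mh_\omega$ with $m<\min\{v_a\cdot p_0,v_b\cdot p_0\}$. Let $u_c(\omega)=u_a(\omega)$, and $u_c=M$ elsewhere, with $M$ large. So $u_a(\omega)=u_b(\omega)$ is definable for every $\omega$.

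Next, take auxiliary $a'$ and $b'$ whose sender payoffs equal those of $a$ and $b$ in states $1$ and $j$, and those of $o$ elsewhere. Impose $\gL(a',b')$ and $\gL(b',a')$. By Step 1 this forces $u_{a'}\cdot p_0=u_{b'}\cdot p_0$, and given this equality it can be satisfied with $v_{a'}=v_{b'}$. So equality of $p_0(1)u(1)+p_0(j)u(j)$ across two actions is definable.

Lemma \ref{linear} now gives all linear equations in $u$. Since $\oT_1(c,o)$ forces $w\cdot x>0$ and allows any positive value, strict linear inequalities in $u$ are also definable.

\medskip\noindent\emph{Step 5: ratios.} Let $\alpha,\beta$ be $v$-variables and $\gamma,\delta$ be $u$-variables, and require the quadruple to be admissible. With $a$ and $b$ auxiliary, impose $\oZ(a,b)$ and the linear equations
\[
d=\Big(\frac{-2\alpha}{p_0(1)},\frac{\beta}{p_0(2)},0,\dots,0\Big),\qquad
w=\Big(\frac{2\gamma}{p_0(1)},\frac{-\delta}{p_0(2)},0,\dots,0\Big).
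\]
Here $d\cdot p_0=\beta-2\alpha<0$. So $\oZ$ holds exactly when $\gamma/\alpha\leq\mu\leq\delta/\beta$ for some $\mu$, that is, when $\gamma/\delta\leq\alpha/\beta$. A second copy, applied to $(\beta,\alpha,\delta,\gamma)$, gives equality. Equating two ratios of $v$-variables to the same ratio of $u$-variables defines $R_=$.

By Lemma \ref{arith}(a), any existential sentence can now be turned in polynomial time into a dataset with binary menus that is consistent if and only if the sentence is true. This proves Theorem \ref{main}(i).

\medskip\noindent\emph{Step 6: identified sets.} Let $\mathcal S$ be invariant and semialgebraic, and take $o\in Y$. Introduce a positive $v$-variable $e$ and a positive $u$-variable $e'$. For each $a\in Y$ and each $\omega$, introduce a $v$-variable $r_a(\omega)$, and use Step 5 to require
\[
\frac{e+r_a(\omega)}{e}=\frac{e'+u_a(\omega)}{e'} .
\]
These requirements force $r/e=u/e'$, and they can be met for any $u$ by taking $e'$ large. By Lemma \ref{arith}(a), we may also require $(r/e,v/e)\in\mathcal S$. By invariance, this is equivalent to $(u,v)\in\mathcal S$. $\square$

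\subsection{Proof of Theorems \ref{main}(ii) and \ref{univ}(ii)}\label{sender}

With $u$ known, repeat Step 3 without the $\gP$ gadgets, fixing $u_c$ at a constant above all entries of $u_a$ and $u_b$. Call such a $c$ a \emph{connector}. By Lemma \ref{obs}(e), the gadget again defines $v_a\cdot x=v_b\cdot x$, so all linear equations in $v$ are definable. For positivity, use $\oJ_{2,1/3}(g,o)$ with $u_g$ a constant above $u_o$. It forces $(v_o-v_g)\cdot p_0>0$ and, by scaling, allows any positive value.

Let $\tau(p)=\kappa\,(p(1)-p_0(1))$, where $\kappa$ is rational and so large that $\tau$ covers $[-2,2]$ on some segment of beliefs through $p_0$. Let $(\alpha,\beta,\gamma,\delta)$ be admissible $v$-variables. In both gadgets below the actions are auxiliary, the receiver payoffs are imposed by linear equations, and the observation is that $z$ is always chosen.

\medskip\noindent\emph{Three actions.} Let
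\[
v_a=0,\quad v_z=\alpha-\beta\tau,\quad v_c=\delta\tau-\gamma;\qquad u_a=1,\quad u_z=u_c=0 .
\]
Then $z$ is optimal whenever $\tau\leq0$, and $a$ is optimal exactly when $\rho\leq\tau\leq\rho'$. If $\rho>\rho'$, the sender cannot induce $a$, and silence is optimal. If $\rho\leq\rho'$, he gains by splitting the prior between $\tau=-1$ and $\tau=\rho$. So the gadget defines $R_>$.

It is $\ER$-complete to decide whether there are points in the plane whose triples have prescribed nonzero orientations (Mn\"ev, 1988; Shor, 1991; see Matou\v sek, 2014, Section 4). Each orientation condition has the form $\sum_{i=1}^6r_ir_i'>0$, where the factors are coordinates or their negatives. Given $e>0$, it is equivalent to the existence of $y_i$ with $r_ir_i'>y_ie$ and $\sum_iy_i>0$. Lemma \ref{arith}(b) therefore gives a polynomial reduction. All actions other than connectors can be given sender payoff $0$ or $1$, and connectors can be given $2$. This proves Theorem \ref{main}(ii).

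\medskip\noindent\emph{Four actions.} Let
\begin{gather*}
v_a=-\alpha-\beta\tau,\quad v_z=0,\quad v_b=\delta\tau,\quad v_c=2\delta\tau-\gamma;\\
u_a=1,\quad u_z=0,\quad u_b=-1,\quad u_c=-2\max_p\tau(p).
\end{gather*}
The actions $a,z,b,c$ are optimal for $\tau\leq-\rho$, $\tau\in[-\rho,0]$, $\tau\in[0,\rho']$ and $\tau\geq\rho'$, respectively. If $\rho'\leq\rho$, every best response pays the sender at most $-\tau/\rho$. This bound has mean zero, so always inducing $z$ is optimal. If $\rho'>\rho$, inducing $a$ at $\tau=-\rho$ and $b$ at $\tau=\rho'$ pays $(\rho'-\rho)/(\rho+\rho')>0$.

So the gadget defines $\rho'\leq\rho$, and two copies define $R_=$. Given an invariant semialgebraic set $\mathcal S$, take $o\in Y$ and use Lemma \ref{arith}(a) to require $v/e\in\mathcal S$. This proves Theorem \ref{univ}(ii). $\square$

\subsection{Proof of Theorem \ref{main}(iii)}\label{two}

\emph{Upper bounds.} With $w$ known, (B1) is linear in $v$. So is (B3), which requires $d\cdot p_0>0$ if $w\cdot x\leq0$, and $d\cdot p_0<0$ if $w\cdot\bar x\geq0$. If $w\in K$, then (B2) holds. Otherwise (B2) says that
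\begin{equation}\label{disj}
d+\theta w\in K\text{ for some }\theta>0,\qquad\text{and}\qquad d\cdot x=0\ \text{ or }\ d\cdot\bar x=0 .
\end{equation}
After guessing one alternative in each menu, we have a system of weak and strict linear inequalities. So the problem is in NP.

In three cases no guess is needed. If the menu is uninformative, then $(d\cdot x)(d\cdot\bar x)=s(1-s)(d\cdot p_0)^2\geq0$, so (B1) implies the disjunction. If it is informative and $w\cdot\bar x\geq0$, then (B1) and (B3) give $d\cdot\bar x<0$, so the disjunction reads $d\cdot x=0$. Symmetrically, if it is informative and $w\cdot x\leq0$, it reads $d\cdot\bar x=0$.

There remains an informative menu with $w\notin K$ and $w\cdot x>0>w\cdot\bar x$. If it is rationalized, then $n=d+\theta w\in K$ satisfies $n\cdot x>0>n\cdot\bar x$. So $n$ has a positive and a negative entry, and $s$ equals $1$ and $0$ in the corresponding states. For $N=2$, the inequalities $w\cdot x>0>w\cdot\bar x$ then say that $w\in K$, a contradiction. Hence with two states such a menu refutes the model, and the test is polynomial.

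\medskip\noindent\emph{Hardness for $N\geq3$.} Linear equations in $v$ and positivity are definable by binary menus, as in Appendix \ref{sender}. Let $e>0$ and $\alpha$ be $v$-variables. Take a menu of two new actions with $s=(1,\frac12,0,\dots,0)$ and
\[
(p_0(\omega)w(\omega))_\omega=(1,1,-1,0,\dots,0),\qquad
(p_0(\omega)d(\omega))_\omega=(e+\alpha,-2e,\alpha,0,\dots,0).
\]
Then $d\cdot x=\alpha$, $d\cdot\bar x=\alpha-e$, $w\cdot x>0>w\cdot\bar x$, and $w\notin K$. So (B2) forces $\alpha\in\{0,e\}$. Both values satisfy Lemma \ref{bin}, with $\mu=1/(2e)$.

Given triples of Boolean variables, it is NP-complete to decide whether some assignment makes exactly one variable in each triple true (Schaefer, 1978). Introduce one $\alpha_i\in\{0,e\}$ for each variable, and require $\alpha_i+\alpha_j+\alpha_l=e$ for each triple. The resulting dataset is consistent exactly when such an assignment exists. $\square$

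\subsection{Proof of Proposition \ref{one}}

Write $p_a$ for $p_{A,a}$. If a chosen $a$ has $p_a=p_0$, then it is a default, and $u_a\cdot p_0=\lambda_A\cdot p_0=u\cdot x_A$ by (\ref{dual}). So the sender does not gain, and (a) is necessary. If $|A|=2$ and (b) fails, then $K=\{0\}$ and $w=-\mu d$. Thus $w\cdot x\leq0\leq w\cdot\bar x$, contradicting (B3).

Now assume (a) and (b). If $|A|=2$, label the actions so that $s(\omega)=1$ for some $\omega$, and let $w$ be the indicator of $\omega$. Since $x$ is not proportional to $p_0$, some $d$ has $d\cdot x>0>d\cdot p_0$. Lemma \ref{bin} applies with $\mu=0$.

If some action is unchosen, give every unchosen action $v=0$ and $u=-1$. Give each chosen $c$ the payoff $u_c=0$, and let $v_c$ be the tangent to $\|p-p_0\|^2$ at $p_c$. The outcome is obedient and pays the sender his maximum, $0$. Only unchosen actions are defaults, so silence pays $-1$.

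Finally, let $|A|\geq3$ with every action chosen. Three nonzero vectors cannot point in pairwise opposite directions, so two actions have posteriors whose connecting segment misses $p_0$. Let $C$ be the convex hull of these posteriors and $p_0$. There is an affine $\ell$ that vanishes at $p_0$ and is positive on the rest of $C$. Among the actions with posteriors in $C$, let $a$ minimize $\ell(p_a)$, and let $b$ be another. Put $h=\ell-\ell(p_a)$, and let $G$ be the squared distance to $C$.

Set $v_a=0$. For $c\neq a$, let $v_c$ be the tangent to $G$ at $p_c$, plus $h$ if $h(p_c)\geq0$. Each action's payoff supports the convex function $G+\max\{h,0\}$ at its posterior, so the outcome is obedient. If $c\neq a$ and $p_c\in C$, then $v_c=h$. If $p_c\notin C$, the tangent is negative on $C$. As $h(p_0)<0$, action $a$ is the only default.

Set $u_a=h$, and $u_c=0$ for $c\neq a$. Since $v_b=h$, action $a$ is optimal only where $h\leq0$. So the sender can get at most $0$, which he does get, and silence pays $h(p_0)<0$. $\square$

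\subsection{Proof of Corollary \ref{slice}}

Let $Y$ consist of $m$ pairs $(a_i,b_i)$, with payoff differences $(d_i,w_i)$. Let $\mathcal S$ require that each $w_i$ be positive in both states, that $d_i(2)<0$, and that the numbers $-p_0(1)d_i(1)/(p_0(2)d_i(2))$ form a vector in $Q$. Take the gadget for $\mathcal S$ from Appendix \ref{neither} and add the observations $\oJ_{2,t_i}(a_i,b_i)$. By Lemma \ref{obs}(e), the $i$th of them holds exactly when $t_i$ equals the $i$th number. $\square$

\section{Proofs from Section 6}

\subsection{Proof of Proposition \ref{onetrans}}

For necessity, take $\lambda=\lambda_A$ from (\ref{dual}). Some action is optimal when $\omega$ is known, so $\lambda(\omega)\geq\min_bu_b$.

Conversely, let $B$ consist of the chosen actions and one action that is worst for the sender. Let $\Theta=\{u_a:a\in B\}$. For $a\in B$, define
\[
v_a\cdot p=\sum_{\theta\in\Theta,\ \theta\leq u_a}(\lambda\cdot p-\theta),
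\]
and make all other actions strictly dominated. Since $\lambda\cdot p\geq\min\Theta$, an action $a\in B$ is optimal exactly when $\lambda\cdot p$ lies between $u_a$ and the next larger element of $\Theta$ (or $+\infty$). So the observed outcome is obedient, and no obedient outcome pays more than $\lambda\cdot p_0=u\cdot x_A$. By hypothesis this number is not the payoff of a chosen action. It therefore exceeds $\min\Theta$ and is not in $\Theta$. Hence silence pays strictly less. $\square$

\subsection{Proof of Proposition \ref{binary}}

A constant $w$ cannot satisfy $w\cdot x>0>w\cdot\bar x$. So the disjunction in (\ref{disj}) is resolved in every menu, and the linear system of Appendix \ref{two} requires no guess. $\square$

\subsection{Proof of Proposition \ref{transhard}}

Use the three-action reduction of Appendix \ref{sender}. With two states, $\oJ_{2,t}=\oT_{2,t}$. By Lemma \ref{obs}(c), this observation forces a constant $w$ to be positive. So the gadgets for equations and positivity imply their relations for every transparent $u$. The three-action gadget implies $\rho>\rho'$ as soon as $u_a>u_z$.

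To force $u_a>u_z$, add an auxiliary $g$, the observations $\oT_2(a,g)$ and $\oZ(z,g)$, and the inequality $v_z(1)>v_g(1)$. These give $u_a>u_g\geq u_z$. Conversely, they are satisfied by the sender payoffs of Appendix \ref{sender} together with $u_g=0$ and $v_g=v_a-Md^*$. Here $d^*(1)>0$, $d^*\cdot x=0$ for the vector $x$ of $\oT_2$, and $M$ is large. $\square$

\section{Proofs from Section 7}

\subsection{Proof of Theorem \ref{marg}}

\emph{Part (i).} Linear programming finds an obedient outcome with the given marginal, or shows that there is none. A transparent sender gets the same payoff from all such outcomes. The uninformative one, if obedient, need not satisfy the strict inequality, so it is without loss to select it. If it is not obedient, all candidates are informative and impose the same conditions on $u$. Now apply the transparent version of Theorem \ref{known}.

\medskip
For the hardness results, let $N=2$ and $p_0(1)=\frac13$. I use the following fact about a rationalized binary menu:
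\begin{equation}\label{sure}
\text{if }d\cdot p_0<0\text{ and }x\neq0,\text{ then }s(\omega)=1\text{ for some }\omega.
\end{equation}
Indeed, (B1) makes the menu informative, so $(w+\mu d)\cdot x>0$ by (B1) and (B3). A vector in $K$ can be positive only where $s=1$.

\medskip\noindent\emph{Part (iii).} Take the marginals of the three-action reduction in Appendix \ref{sender}. Where only one action is chosen, the marginal determines the outcome. Every other observation is $\oJ_{2,t}$ with $t\leq\frac13$ and $w$ a positive constant, so the sender's preferred action has probability below $\frac23$. That action cannot be a default, as he would then always induce it. By (\ref{sure}) it is chosen for sure in some state, which must be state 1. So the marginals determine the dataset, and the reduction carries over.

\medskip\noindent\emph{Part (ii), membership.} Suppose $u$ rationalizes a dataset with the given marginals. In each informative menu, replace $x_A$ by a vertex that maximizes $u$ over the polytope of obedient outcomes with that marginal. The sender's payoff is unchanged, so $u$ still rationalizes the data. These vertices, and the uninformative outcomes, have polynomial bit length. They form a certificate, which Theorem \ref{known} checks.

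\medskip\noindent\emph{Part (ii), hardness.} Let actions have $v=0$ unless stated otherwise. The first gadget of Step 4 defines $u_a(\omega)=u_b(\omega)$ once we fix $v_c=m+Mh_\omega$ with $d\cdot p_0<0<d\cdot x$ in both menus; this choice does not depend on $u$. Its marginals determine its outcomes. Indeed, $d$ is negative in state $\omega$ and positive in the other state, so $s(\omega)=1$ would violate obedience, and (\ref{sure}) gives $s=1$ in the other state.

The second gadget of Step 4 also works, with $v_g=h_1$ fixed for the middle action of each $\gL$. This is because, with two states, every $w$ with $w\cdot p_0=0$ equals $\mu_1h_1-\mu_2h_1$ for some $\mu_1,\mu_2\geq0$. So linear equations in $u$ are definable from marginals. Positivity is definable by a $\oT$ observation as before. Weak inequalities are definable by $\oZ$ with $d=0$, which says $w\leq0$.

Now take $u$-variables $\alpha,\beta\geq0$ with $\alpha+\beta=e>0$, and write $p$ for the probability of state 1. Consider a menu $\{a,z,b\}$ of new actions with
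\[
v_a=\tfrac14-p,\quad v_z=0,\quad v_b=p-\tfrac12;\qquad
u_a=0,\quad u_z=-e,\quad u_b=\alpha p+\beta(1-2p).
\]
Let $a$ and $b$ have probabilities $\frac23$ and $\frac13$. The obedient outcomes with this marginal have posteriors $q$ and $1-2q$, for $q\in[0,\frac14]$. Silence pays $-e$.

If $\beta=0$, then $q=0$ gives the sender his best payoff in each state. If $\alpha=0$, no best response pays him more than $0$, and $q=\frac14$ pays $0$. In both cases the marginal is rationalized.

If $\alpha,\beta>0$, then $u_b>0$ on $[0,\frac12]$, and no $q$ is optimal. For $q>0$, the sender gains by splitting $q$ into $0$ and $\frac12$ and recommending $b$ at $\frac12$. For $q=0$, he gains by also recommending $b$ with small probability in state 2.

So the gadget defines $\alpha\in\{0,e\}$, and the reduction at the end of Appendix \ref{two} applies. $\square$

\end{document}
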